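# A short proof that $C(K)$ can be twisted when $K$ has finite height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo proved under the continuum hypothesis that $\operatorname{Ext}(C(K),C(S))\neq0$ whenever $K$ and $S$ are infinite compact spaces of finite height and $K$ is not metrizable. We give a one-page proof whose only tools are Urysohn's lemma and the Riesz representation theorem. The idea is to test a splitting only on functions that vanish outside a countable set. This removes the reduction to small spaces on which the earlier proofs depend. It also shows that the continuum hypothesis can be replaced by the nonexistence of $Q$-sets.

## 1. Introduction

Compact spaces are Hausdorff, and $\mathfrak c=2^{\aleph_0}$. Put $K^{(0)}=K$, and let $K^{(n+1)}$ be the set of accumulation points of $K^{(n)}$. By compactness, the $\omega$-derived set $\bigcap_nK^{(n)}$ is empty exactly when some $K^{(n)}$ is empty. We then say that $K$ has *finite height*. Every nonempty subset of such a space has a relatively isolated point, since otherwise it would lie in every $K^{(n)}$.

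For Banach spaces $X$ and $Y$, the notation $\operatorname{Ext}(X,Y)\ne0$ means that some exact sequence $0\to Y\to E\to X\to0$ of Banach spaces does not split. That is, the map $E\to X$ has no bounded linear right inverse.

**Theorem 1** (Castillo [2, Theorem 1], under CH). *Assume CH, or just $2^{\aleph_0}<2^{\aleph_1}$. Let $K$ and $S$ be infinite compact spaces of finite height, with $K$ nonmetrizable. Then*
$$\operatorname{Ext}(C(K),c_0)\neq0\qquad\text{and}\qquad\operatorname{Ext}(C(K),C(S))\neq0 .$$

There is no restriction on the size of $K$. The assumption that $S$ is infinite is implicit in [2] and is necessary, because finite-dimensional subspaces are complemented. Some set-theoretic assumption is also necessary: the conclusion fails under $\mathsf{MA}+\neg\mathsf{CH}$ [5, Theorem 9.7].

### Previous proofs

The earlier proofs count operators or measures, so they must first pass to a space that carries only $\mathfrak c$ of them.

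* Castillo [2] uses the homology sequence, a density reduction for exact sequences, and induction on the height. He also uses the Marciszewski–Pol family of $2^{\mathfrak c}$ twisted sums of $c_0$ and $c_0(\mathfrak c)$ [6]. Correa [3] uses the same density reduction to treat weight at least $\mathfrak c$ under Martin's axiom.

* Marciszewski and Plebanek [5, Section 9] give a topological proof. They construct a nonmetrizable retract of cardinality at most $\mathfrak c$ (Proposition 9.4). They find in it the one-point compactification of an uncountable discrete set (Lemma 9.5), and then apply a counting theorem.

* Avilés, Marciszewski and Plebanek [1, Theorem 6.2] prove in ZFC that $\operatorname{Ext}(C(K),c_0)\ne0$ if $K$ has finite height and $|K|\ge\operatorname{cf}(\mathfrak c)$. This is the simplest earlier proof of Castillo's theorem that I know. It also constructs a small retract, using the sequentiality of compacta of countable height (Proposition 6.3). The retract carries only $\mathfrak c$ measures, by Rudin's theorem that Radon measures on scattered compacta are purely atomic [7]. A one-point compactification and a cardinal test (Corollary 4.3(c), derived from the characterization in Theorem 3.1) finish the proof.

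By a longer argument, [1, Theorem 5.8] shows under CH that $\operatorname{Ext}(C(K),c_0)\neq0$ for every nonmetrizable compact $K$.

### What is new

The new observation is that **$K$ never has to be made small**. The discrete set can be chosen so that its points have countable neighbourhoods, and a splitting needs to be tested only on one bump function at each of these points. On such functions a measure acts through its atoms in one fixed set of size $\aleph_1$, by countable additivity alone. The total number of measures on $K$ is therefore irrelevant.

The retract construction, sequentiality and Rudin's theorem all drop out of the proof, and the one-line identity (3) below takes their place. No homological machinery or induction is needed either.

The other ingredients are known, and are proved here in full. Step 1 is essentially [5, Lemma 9.5], keeping track of countable neighbourhoods. Step 2 is the standard pull-back construction. Counting in this problem goes back to [2] and [6], and counting subsets of a discrete set appears in [1, Corollary 4.3(c)]. Step 4 is the standard reduction also used in [2].

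Identity (3) gives a stronger theorem as well, which I have not found in the literature. A *$Q$-set* is an uncountable subset of the Cantor set all of whose subsets are relatively $G_\delta$ (see [4]).

**Theorem 2.** *The conclusion of Theorem 1 holds if there is no $Q$-set.*

This hypothesis is strictly weaker than $2^{\aleph_0}<2^{\aleph_1}$. For instance, it holds in the Cohen model, where $2^{\aleph_0}=2^{\aleph_1}$.

Section 2 is the whole proof of Theorem 1. Section 3 contains the extensions.

## 2. Proof of Theorem 1

**Step 1.** *There are a point $p\in K$ and a set $I\subset K\setminus\{p\}$ of size $\aleph_1$ such that every point of $I$ has a countable neighbourhood in $K$, and $I$ has no accumulation point other than $p$.*

Let $W$ be the set of points that have a countable neighbourhood. Countable compact spaces are metrizable, so $K$ is uncountable, and hence $W\neq K$ by compactness. Take a relatively isolated point $p$ of $K\setminus W$ and a closed neighbourhood $L$ of $p$ with $L\setminus\{p\}\subset W$.

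Since $p\notin W$, the set $L$ is uncountable. Let $m$ be the largest integer for which $L\cap K^{(m)}$ is uncountable. Then $(L\cap K^{(m+1)})\setminus\{p\}$ is a countable subset of $W$, so it lies in a countable open set $V$. Choose
$$I\subset (L\cap K^{(m)})\setminus(V\cup\{p\}),\qquad |I|=\aleph_1 .$$
Every accumulation point of $I$ lies in $(L\cap K^{(m+1)})\setminus V\subset\{p\}$, as required.

**Step 2.** *An exact sequence for each $B\subset I$.*

Take infinite sets $A_x\subset\mathbb N$, for $x\in I$, with pairwise finite intersections. (Identify $\mathbb N$ with $\mathbb Q$ and take sequences converging to distinct irrationals.) Let $a_x$ be the class of $1_{A_x}$ in $\ell_\infty/c_0$, where the norm is $\|u+c_0\|=\limsup_n|u_n|$. Finite sums satisfy $\|\sum t_xa_x\|=\max|t_x|$.

For $f\in C(K)$ and $\varepsilon>0$, the set $\{x\in I:|f(x)-f(p)|\ge\varepsilon\}$ has no accumulation point, so it is finite. Therefore
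$$T_Bf=\sum_{x\in B}\bigl(f(x)-f(p)\bigr)\,a_x$$
converges and defines an operator $T_B:C(K)\to\ell_\infty/c_0$ of norm at most $2$. The Banach space
$$E_B=\{(f,u)\in C(K)\oplus\ell_\infty:\ T_Bf=u+c_0\},$$
with the maps $u\mapsto(0,u)$ and $(f,u)\mapsto f$, gives an exact sequence
$$0\longrightarrow c_0\longrightarrow E_B\longrightarrow C(K)\longrightarrow0. \tag{1}$$

**Step 3.** *The sequence (1) splits for at most $\mathfrak c$ sets $B$.*

By Step 1, each $x\in I$ has a countable open neighbourhood $U_x$ with $U_x\cap(I\cup\{p\})=\{x\}$. By Urysohn's lemma, fix a continuous $f_x:K\to[0,1]$ that equals $1$ at $x$ and vanishes off $U_x$. Put $M=\bigcup_{x\in I}U_x$, a set of size $\aleph_1$. These choices do not depend on $B$, and $T_Bf_x=1_B(x)\,a_x$ for every $B$.

Suppose that (1) splits. By the Riesz representation theorem, a right inverse has the form $f\mapsto(f,(\mu_n(f))_n)$ for some Radon measures $\mu_n$ on $K$. The sequence $(\mu_n(f_x))_n$ represents the class $T_Bf_x$. Taking norms gives
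$$1_B(x)=\limsup_n|\mu_n(f_x)|\qquad(x\in I). \tag{2}$$
Since $f_x$ vanishes outside a countable subset of $M$,
$$\mu_n(f_x)=\sum_{y\in M}f_x(y)\,\mu_n(\{y\}). \tag{3}$$

Thus $B$ is determined by the sequence of vectors $(\mu_n(\{y\}))_{y\in M}\in\ell_1(M)$. Vectors in $\ell_1(M)$ have countable support, so there are at most $(\aleph_1\cdot\mathfrak c)^{\aleph_0}=\mathfrak c$ such sequences. This proves Step 3.

As $I$ has $2^{\aleph_1}>\mathfrak c$ subsets, (1) fails to split for some $B$. Hence $\operatorname{Ext}(C(K),c_0)\ne0$.

**Step 4.** *From $c_0$ to $C(S)$.*

Since $S$ is infinite, $S^{(1)}$ is nonempty. Take a relatively isolated point $s$ of $S^{(1)}$ and a closed neighbourhood $N$ of $s$ with $N\cap S^{(1)}=\{s\}$. Choose distinct points $s_n\in N\setminus\{s\}$. They are isolated in $S$ and converge to $s$. The embedding $t\mapsto\sum_nt_n1_{\{s_n\}}$ of $c_0$ into $C(S)$ has the left inverse $g\mapsto(g(s_n)-g(s))_n$, so $C(S)\simeq c_0\oplus Z$ for some $Z$.

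If (1) does not split, neither does
$$0\longrightarrow c_0\oplus Z\longrightarrow E_B\oplus Z\longrightarrow C(K)\longrightarrow0,$$
because a right inverse followed by the projection onto $E_B$ would split (1). Hence $\operatorname{Ext}(C(K),C(S))\neq0$. $\qquad\blacksquare$

## 3. Extensions

Nothing in this section is needed for Theorem 1.

### Proof of Theorem 2

The inequality $2^{\aleph_1}>\mathfrak c$ was used above only to select $B$. We keep the notation and select $B$ differently.

The range of $f_x$ is countable, so it omits some $r\in(0,1)$. Replacing $f_x$ by the indicator of the clopen set $\{f_x>r\}$, we may assume that each $f_x$ is $\{0,1\}$-valued.

Write $M$ as an increasing union of countably infinite sets $D_\alpha$, for $\alpha<\omega_1$. Partition $I$ into uncountable sets $I_\alpha$, for $\alpha<\omega_1$. Define maps into Cantor sets by
$$\varphi_\alpha:I_\alpha\to\{0,1\}^{D_\alpha},\qquad\varphi_\alpha(x)=f_x|_{D_\alpha}.$$

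For each $\alpha$ there is a set $B_\alpha\subset I_\alpha$ that is not the preimage under $\varphi_\alpha$ of a $G_\delta$ set. If $\varphi_\alpha$ is not injective, a single point of a nontrivial fibre will do. If it is injective, use the fact that its uncountable range is not a $Q$-set.

Put $B=\bigcup_\alpha B_\alpha$, and suppose that (1) splits, with measures $\mu_n$ as in Step 3. Only countably many $y\in M$ satisfy $\mu_n(\{y\})\ne0$ for some $n$, so they all lie in one $D_\alpha$. The functions
$$h_n(t)=\sum_{y\in D_\alpha}t(y)\,\mu_n(\{y\})$$
are continuous on $\{0,1\}^{D_\alpha}$, because each series converges uniformly. Hence
$$H=\{t:\ |h_n(t)|>1/2\text{ for infinitely many }n\}$$
is a $G_\delta$ set. By (2) and (3), $B_\alpha=B\cap I_\alpha=\varphi_\alpha^{-1}(H)$, a contradiction. So (1) does not split, and Step 4 applies unchanged. $\qquad\blacksquare$

**Remark 1 (the two hypotheses).** The following facts are standard. A $Q$-set contains a $Q$-set of size $\aleph_1$, and there are only $\mathfrak c$ sets of type $G_\delta$. So $2^{\aleph_0}<2^{\aleph_1}$ implies that there is no $Q$-set.

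The converse fails after adding $\aleph_2$ Cohen reals to a model of GCH. There $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, but there is no $Q$-set. Indeed, any injective sequence $(t_\xi)_{\xi<\omega_1}$ in the Cantor set lies in an intermediate model generated by $\aleph_1$ coordinates. Let $g:\omega_1\to\{0,1\}$ be the generic function on $\aleph_1$ other coordinates. Any $G_\delta$ set $H$ has a code in an extension of the intermediate model by countably many coordinates. That extension contains $\{\xi:t_\xi\in H\}$ but not $g$. Thus $\{t_\xi:g(\xi)=1\}$ is not relatively $G_\delta$.

**Remark 2 (the ZFC theorem of [1]).** The retract is also unnecessary for [1, Theorem 6.2]. Let $K$ have finite height and $|K|\ge\kappa=\operatorname{cf}(\mathfrak c)$. Since $\kappa$ is regular, Step 1 works with "of size less than $\kappa$" in place of "countable". It gives $|I|=\kappa$ and $|U_x|<\kappa$, so $|M|=\kappa\le\mathfrak c$.

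Step 2 is unchanged. In Step 3, identity (3) now follows from Rudin's theorem quoted in the introduction, so again at most $\mathfrak c$ of the sequences split. König's inequality $\operatorname{cf}(2^\kappa)>\kappa$ gives $2^\kappa>\mathfrak c$. Hence $\operatorname{Ext}(C(K),c_0)\neq0$.
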